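\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{\large\bf A short proof of the lookdown representation\\
of the spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etheridge and Kurtz represented the spatial $\Lambda$-Fleming-Viot process by a
countable system of particles with levels, and showed that the system obeys a
stochastic equation driven by Poisson noise, even when each particle jumps at
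infinite rate. Their proof rests on the Markov mapping theorem, and through it on
the theory of stationary solutions of controlled martingale problems.

We give a direct proof, which includes a proof of the Markov mapping theorem.
Sampled at Poisson times, a solution of a forward equation satisfies a convex
order inequality. Strassen's theorem turns this inequality into a Markov chain,
and a limit of such chains solves the martingale problem. The Poisson noise is
recovered by adding up its marks on a circle. No continuity of the generator is
needed.

\medskip\noindent{\bf MSC 2020 Subject Classification:}
Primary: 60J25, 92D10. Secondary: 60E15, 60G44, 60G55, 60G57.
\end{abstract}

\section{Introduction}

\subsection{Background}

A measure-valued population model keeps track of how types are distributed, but
it has no individuals, and so no visible genealogy. The lookdown constructions of
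Donnelly and Kurtz \cite{DK96,DK99} put the individuals back. Each carries a
level, and offspring copy the type of a parent with a lower level. The
mathematical task is to show that the original model reappears when the levels
are forgotten.

The spatial $\Lambda$-Fleming-Viot process \cite{Eth08,BEV10} describes a
population in $\R^d$ which reproduces through events covering random balls.
V\'eber and Wakolbinger \cite{VW15} gave a lookdown construction for the case in
which a single lineage jumps at finite rate. Etheridge and Kurtz \cite{EK19}
developed a general framework for such constructions. Their principal
representation theorem, \cite[Theorem 4.1]{EK19}, covers the spatial
$\Lambda$-Fleming-Viot process with infinite jump rates. It says that, under
moment conditions, every solution of the martingale problem with levels satisfies
a stochastic equation, and every solution of the measure-valued martingale problem
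is the projection of one with levels. Uniqueness is not assumed for either
problem. This is the theorem that we reprove.

Most of the difficulty lies in the Markov mapping theorem,
\cite[Theorem A.2]{EK19}, which is used for both assertions. It is obtained there
by reference to Kurtz \cite{Kur98} and Kurtz and Stockbridge \cite{KS01}, or
alternatively to Kurtz and Nappo \cite{KN11}. That route passes from a filtering
problem to a forward equation, and from the forward equation to a stationary
problem. The last is solved by an extension of Echeverr\'{\i}a's theorem
\cite{Ech82} to controlled martingale problems (see also \cite{BK93,BB96}). The
stochastic equation, \cite[Theorem A.6]{EK19}, then requires an infinite sequence
of applications of the mapping theorem and a projective limit.

\subsection{Approach}

Suppose that probability measures $\pi_t$ solve the forward equation for an
operator $A$, and that we want a process with these marginals. On a finite state
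space we could use the chain with transition matrix $(I-A/n)^{-1}$. Its law after
$k$ steps is $\pi_t$ averaged over the $k$th point of a Poisson process of rate
$n$, and it satisfies
\[
E[f(X_k)-n^{-1}Af(X_k)\mid X_{k-1}]=f(X_{k-1}).
\]
For general $A$ there may be no resolvent. But we still know what the laws of
$X_{k-1}$ and $X_k$ should be, and the display only asks for a martingale coupling
of two random vectors with known laws. By Strassen's theorem \cite{Str65}, it is
enough to check an inequality for convex functions, and that inequality follows
from the minimum principle for $A$.

This builds the process forwards in time. It needs no stationary solution, no
controls and no normalization of $A$. The Markov mapping theorem follows by adding
a record of the observed path to the state. A single application of it then gives
the stochastic equation, because the running sums of the marks, taken modulo one,
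can all be kept uniformly distributed. What remains for the spatial model is one
estimate and one Poisson thinning identity.

Several ingredients are borrowed. The convexity inequality for $A$, and the use of
$I-A/n$ to make a chain, come from the proof of Echeverr\'{\i}a's theorem in
\cite[Section 4.9]{EK86}, where the Hahn-Banach theorem produces a stationary
chain. Approximating coefficients in $L^1$ of the given marginals is familiar from
superposition principles \cite{Fig08,Tre16,RXZ}. Recording the observations by
auxiliary integrals is the device of \cite{Kur98}. Hiding the noise in stationary
variables is due to \cite{Kur11}, where Brownian motion is wrapped round a circle.
The separation of large from small events, and the centering of the small ones,
follow \cite{EK19}. Our contribution is the direct construction along Poisson
times and the simultaneous coding of all the marks.

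\subsection{Structure of paper}

In \S\ref{notation} we fix notation and list the classical facts that we use. In
\S\ref{components} we prove three general results, which contain Theorems A.2 and
A.6 of \cite{EK19}. In \S\ref{slfv} we deduce the representation theorem,
Theorem~\ref{main}. No result of \cite{EK19}, \cite{Kur98} or \cite{KS01} is
assumed. The Appendix concerns a side issue which \cite{EK19} passes over with a
brief remark, namely whether a solution can leave the set of measures with
Lebesgue spatial marginal if a larger state space is allowed.
Remark~\ref{compare} says exactly what we prove about this.

\section{Notation}\label{notation}

State spaces are standard Borel and processes are jointly measurable. We write
$B(S)$ for the bounded Borel functions on $S$, $\|\cdot\|$ for the supremum norm,
and $\pi f$ or $\langle f,\pi\rangle$ for $\int f\,d\pi$. For a process $Y$, let
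$\hat{\mathcal F}^Y_t$ be the completed $\sigma$-algebra generated by $Y(0)$ and
the integrals $\int_0^r h(Y(s))ds$, with $r\le t$ and $h$ bounded and Borel.
Martingales associated with $Y$ refer to the filtration
$\hat{\mathcal F}^Y_t\vee\sigma(Y(s):s\le t)$. As in \cite{EK19}, the law of a
process is that of its path modulo equality at almost every time; we also include
its initial value. For processes that are c\`adl\`ag or continuous in probability,
this determines the finite-dimensional distributions.

\begin{condition}\label{cond}
$A$ is a linear map from an algebra $\D\subset B(S)$, containing the constants,
to the real Borel functions on $S$. Some countable subset of $\D$ separates
points, and $Af(x)\ge0$ whenever $f$ attains its minimum at $x$.
\end{condition}

A process $X$ solves the martingale problem for $A$ if
\[
M_f(t)=f(X(t))-f(X(0))-\int_0^tAf(X(s))ds
\]
is a martingale for every $f\in\D$. The solutions in \S\ref{components} all
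satisfy $E\int_0^t|Af(X(s))|ds<\infty$. Each $M_f$ then has a square integrable
c\`adl\`ag version, and It\^o's product rule gives
\begin{equation}\label{bracket}
\langle M_f,M_g\rangle_t=\int_0^t\big(A(fg)-fAg-gAf\big)(X(s))ds .
\end{equation}

We use two classical theorems. The first is the Lusin-Souslin theorem
\cite[Corollary 15.2]{Kec95}: a Borel injection between standard Borel spaces is
an isomorphism onto a Borel set. The second is Strassen's theorem
\cite[Theorem 8]{Str65}:
\begin{quote}
If $U$ and $V$ are integrable random vectors in $\R^n$ and $E\phi(U)\le E\phi(V)$
for all convex $\phi$, then $U$ and $V$ can be coupled so that $E[V\mid U]=U$.
\end{quote}
By monotone approximation and mollification, it suffices to test with smooth
Lipschitz convex $\phi$.

\section{Components of the proof}\label{components}

\subsection{From the forward equation to a process}

\begin{theorem}\label{super}
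Let $A$ satisfy Condition~\ref{cond}. Let $(\pi_t)$ be a measurable family of
probability measures on $S$ such that, for all $f\in\D$ and $t\ge0$,
\begin{equation}\label{forward}
\int_0^t\pi_s|Af|\,ds<\infty,\qquad \pi_tf=\pi_0f+\int_0^t\pi_sAf\,ds .
\end{equation}
Then the martingale problem for $A$ has a progressively measurable solution $X$
such that $X(t)$ has law $\pi_t$ for every $t$.
\end{theorem}

\begin{proof}
We work on $[0,1]$. Solutions on successive unit intervals can then be joined, by
making each conditionally independent of the earlier ones given its starting
point.

Put $\bar\pi=\int_0^1\pi_sds$. Since $L^1(\bar\pi)$ is separable, there is a
countable algebra $\D_0=\{f_1,f_2,\ldots\}\subset\D$ over the rationals, containing
$1$ and separating points, such that $\{(f,Af):f\in\D_0\}$ is dense in the graph of
$A$ for the norm of $L^1(\bar\pi)^2$. The map $x\mapsto(f_j(x))_j$ identifies $S$
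with a Borel subset of the compact space $\bar S=\prod_j[-\|f_j\|,\|f_j\|]$. By the
Stone-Weierstrass theorem, $\D_0$ is dense in $L^1$ and $L^2$ of every probability
measure on $S$.

\medskip\noindent{\it The chain.}
Fix $n$, let $\tau_1<\tau_2<\cdots$ be the points of a Poisson process of rate $n$,
and put $\tau_0=0$. On $[0,\infty)\times S$ define
\[
m_k(ds,dx)=P\{\tau_k\in ds\}\,\pi_{s\wedge1}(dx),\qquad
A'f(s,x)=\one_{\{s<1\}}Af(x).
\]
If $a$ is absolutely continuous with integrable derivative, then
$Ea(\tau_k)-Ea(\tau_{k-1})=n^{-1}Ea'(\tau_k)$. Taking $a(s)=\pi_{s\wedge1}f$ gives
the first of the identities
\begin{equation}\label{euler}
m_{k-1}f=m_k(f-n^{-1}A'f),\qquad
n^{-1}\sum_{k\ge1}m_k(ds,dx)=ds\,\pi_{s\wedge1}(dx).
\end{equation}
The second is the formula for the mean measure of the Poisson process.

Let $F=(f_1,\ldots,f_n)$, and let $\phi$ be a polynomial which is convex on a
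compact box containing $F(S)$. The function $\phi(F)-\nabla\phi(F(x))\cdot F$
belongs to $\D$ and is minimal at $x$. Hence $A(\phi(F))\ge\nabla\phi(F)\cdot AF$,
and \eqref{euler} gives
\[
m_{k-1}\phi(F)\le m_k\big(\phi(F)-n^{-1}\nabla\phi(F)\cdot A'F\big).
\]
This extends to every smooth convex $\phi$ on $\R^n$: approximate
$\phi+\epsilon|\cdot|^2$ by polynomials in $C^2$ of the box, and let
$\epsilon\to0$. A convex function lies above its tangent planes, so
\[
m_{k-1}\phi(F)\le m_k\,\phi(F-n^{-1}A'F).
\]
Strassen's theorem now gives $(U,V)$ with $E[V\mid U]=U$, where $U$ has the law of
$F$ under $m_{k-1}$ and $V$ has the law of $F-n^{-1}A'F$ under $m_k$. Given
$(U,V)$, draw independently a point from $m_{k-1}(\,\cdot\mid F=U)$ and a point
from $m_k(\,\cdot\mid F-n^{-1}A'F=V)$. This couples $m_{k-1}$ with $m_k$. The
couplings define a Markov chain $(T_k,X_k)$ with marginals $m_k$, for which
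\[
F(X_k)-n^{-1}\sum_{j=1}^kA'F(T_j,X_j)\quad\text{is a martingale.}
\]

\noindent{\it The limit.}
Put $X^n(t)=X_{\lceil nt\rceil}$. Let $f\in\{f_1,\ldots,f_n\}$, $g\in B(S)$ and
$s<t\le1$, and let $H$ be a function of $(X^n(r))_{r\le s}$ with $|H|\le1$. Replace
$A'f$ by $g$ in the martingale, and bound the error by the second identity in
\eqref{euler}. The result is
\begin{equation}\label{key}
\Big|E\Big[H\Big(f(X^n(t))-f(X^n(s))-\int_s^tg(X^n(r))dr\Big)\Big]\Big|
\le\bar\pi|Af-g|+\epsilon_n\|g\|,
\end{equation}
where $\epsilon_n=n^{-1}\big(2+\sum_{j\le n}P\{\tau_j\ge1\}\big)$ tends to $0$ by
the law of large numbers. Apply \eqref{key} to $f$ and to $f^2$, taking for $g$
truncations of $Af$ and of $A(f^2)$. Since $(b-a)^2=(b^2-a^2)-2a(b-a)$, we obtain
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|t-s|\le\delta}
E\big[(f(X^n(t))-f(X^n(s)))^2\big]=0,\qquad f\in\D_0 .
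\end{equation}
As $\bar S$ is compact, along a subsequence the finite-dimensional distributions
of $X^n$ converge at rational times. By \eqref{equi} they converge at all times, to
those of an $\bar S$-valued process $X$ which is continuous in probability. For
$f\in\D_0$,
\[
Ef(X^n(t))=E\big[\pi_{\tau_{\lceil nt\rceil}\wedge1}f\big]\to\pi_tf,
\]
so $X(t)$ has law $\pi_t$. We may therefore choose a progressively measurable
version of $X$ with values in $S$.

Now take $g\in\D_0$, and let $H$ be a continuous function of the values at finitely
many times in $[0,s]$. Letting $n\to\infty$ in \eqref{key}, and then replacing $g$
by $Af$, gives
\[
|E[H(M_f(t)-M_f(s))]|\le2\bar\pi|Af-g| .
\]
The right side can be made arbitrarily small, so $M_f$ is a martingale for
$f\in\D_0$.

\medskip\noindent{\it The full domain.}
Let $f\in\D$. For $g\in\D_0$ the function $r\mapsto\pi_r((f-g)^2)$ is continuous by
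\eqref{forward}, so
\[
\limsup_{r\to t}\|f(X(r))-f(X(t))\|_{L^2(P)}\le2\|f-g\|_{L^2(\pi_t)} .
\]
Thus $f(X(\cdot))$ is continuous in $L^2(P)$. Choose $g_j\in\D_0$ with
$(g_j,Ag_j)\to(f,Af)$ in $L^1(\bar\pi)^2$. Along a subsequence, $g_j\to f$ in
$L^1(\pi_t)$ for almost every $t$. Hence $M_f$ has the martingale property on a set
of times of full measure. By continuity it has that property at all times.
\end{proof}

\subsection{Markov mapping theorem}

Let $\gamma:S\to S_0$ be Borel, and let $\alpha$ be a transition function from
$S_0$ to $S$ with $\alpha(y,\gamma^{-1}(y))=1$. Write
$\alpha f(y)=\int f(x)\alpha(y,dx)$.

\begin{theorem}\label{map}
Let $A$ satisfy Condition~\ref{cond}. Let $\tilde Y$ be a process in $S_0$ such
that, for each $f\in\D$, $E\int_0^t\alpha|Af|(\tilde Y(s))ds<\infty$ for all $t$ and
\[
\alpha f(\tilde Y(t))-\int_0^t\alpha Af(\tilde Y(s))ds
\]
is a martingale. Then there is a solution $X$ of the martingale problem for $A$
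such that $Y=\gamma\circ X$ has the law of $\tilde Y$ and, for every $t$,
\begin{equation}\label{filter}
P\{X(t)\in\cdot\mid\hat{\mathcal F}^Y_t\vee\sigma(Y(t))\}=\alpha(Y(t),\cdot).
\end{equation}
\end{theorem}

\begin{proof}
Fix a Borel injection $b:S_0\to[0,1]$, and record the past of $\tilde Y$ by
\begin{equation}\label{record}
\tilde Z_0(t)=b(\tilde Y(0)),\qquad
\tilde Z_j(t)=\int_0^te^{-j(t-s)}b(\tilde Y(s))ds,\quad j\ge1 .
\end{equation}
By uniqueness of Laplace transforms, $\tilde Z(t)\in[0,1]^\infty$ determines
$\tilde Y(0)$ and almost all of the path on $[0,t]$. By the Lusin-Souslin theorem,
it generates $\hat{\mathcal F}^{\tilde Y}_t$.

On the span of the functions $f(x)p(z)$, with $f\in\D$ and $p$ a polynomial on
$[0,1]^\infty$, define
\[
\hat A(fp)=p\,Af+f\sum_{j\ge1}\big(b(\gamma(x))-jz_j\big)\partial_jp .
\]
The vector field never points out of the cube, so $\hat A$ satisfies
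Condition~\ref{cond}. Define $\pi_t$ by
$\pi_t(fp)=E[\alpha f(\tilde Y(t))\,p(\tilde Z(t))]$. Since
$\alpha(f\cdot b\circ\gamma)=b\,\alpha f$, integration by parts shows that
$(\pi_t)$ satisfies \eqref{forward} for $\hat A$.

Let $(X,Z)$ be the process given by Theorem~\ref{super}. Taking $p=1$ shows that
$X$ solves the martingale problem for $A$. Because
$\hat A(z_j^2)=2z_j\hat Az_j$, the martingales $M_{z_j}$ vanish by
\eqref{bracket}. Together with the initial law $\pi_0$, this shows that $Z$ is the
record \eqref{record} of $Y=\gamma\circ X$. Finally, $(X(t),Z(t))$ has law $\pi_t$.
This says that $(Y(t),Z(t))$ is distributed as $(\tilde Y(t),\tilde Z(t))$, and
that given this pair $X(t)$ has law $\alpha(Y(t),\cdot)$. These are the two
assertions.
\end{proof}

\begin{remark}
Theorem~\ref{map} contains \cite[Theorem A.2]{EK19}. There $A$ is a positive
function $\psi$ times a pointwise limit of jump generators, so it extends to the
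span of its domain and the constants, and obeys the minimum principle. A separating
family of continuous functions has a countable subfamily which separates points, by
the Lindel\"of property. The bound $|Af|\le c_f\psi$, with the moment condition on
$\alpha\psi$, gives our integrability hypothesis. Parts (a) and (b) of that theorem
follow, and so does the transfer of uniqueness in (c). For (d), make the past and
future of $X$ conditionally independent given $X(t)$. This yields another solution
with the same initial law, so under uniqueness $X$ is Markov. By \eqref{filter},
$Y$ is then Markov on the set of times at which $Y(t)$ is
$\hat{\mathcal F}^Y_t$-measurable.
\end{remark}

\subsection{Stochastic equations}\label{equations}

Let $\T=\R/\mathbb Z$. Given rates $\lambda_k<\infty$ and Borel maps
$H_k:S\times\T\to S$, put
\[
\Delta_kf(x,v)=f(H_k(x,v))-f(x),\qquad
A_mf(x)=\sum_{k\le m}\lambda_k\int_\T\Delta_kf(x,v)dv .
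\]
Marks in other standard Borel spaces are covered, since every law on such a space
is an image of the uniform law on $\T$. Let $\D$ be an algebra as in
Condition~\ref{cond} on which $Af=\lim_mA_mf$ exists pointwise, and put
$A^*f=\sup_m|A_mf|$.

In the next theorem, $f(X(t))$ stands for its c\`adl\`ag version, and $X(s-)$ for
any predictable process equal to $X(s)$ for almost all $(s,\omega)$. Every
progressively measurable $X$ admits one, and the integrals do not depend on the
choice. If $X$ is c\`adl\`ag, one can take its left limit.

\begin{theorem}\label{sde}
Let $\tilde X$ solve the martingale problem for $A$, with
$E\int_0^tA^*f(\tilde X(s))ds<\infty$ for all $f\in\D$ and $t\ge0$. On some filtered
probability space there are an adapted process $X$ with the law of $\tilde X$, and
independent Poisson random measures $N_k$ relative to the filtration, with mean
measures $\lambda_k\,ds\,dv$, such that for each $f\in\D$
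\begin{equation}\label{eq}
f(X(t))=f(X(0))+\lim_{m\to\infty}\sum_{k\le m}
\int_{[0,t]\times\T}\Delta_kf(X(s-),v)N_k(ds,dv).
\end{equation}
The limit is in probability, uniformly on bounded time intervals.
\end{theorem}

\begin{proof}
Add to the state a point $\theta\in\T^\infty$, and let an event of type $k$ with
mark $v$ rotate $\theta_k$ by $v$. Write $\theta+ve_k$ for the rotated point. For
$f\in\D$ and a trigonometric polynomial $p$, the generator is
\[
\hat A(fp)(x,\theta)=p(\theta)Af(x)
+\sum_k\lambda_k\int_\T f(H_k(x,v))\big(p(\theta+ve_k)-p(\theta)\big)dv .
\]
It is a pointwise limit of jump generators, so it satisfies Condition~\ref{cond}.
The sum has finitely many nonzero terms. Each is bounded, and has mean zero when
$\theta$ is uniform. Theorem~\ref{map} therefore applies with
$\gamma(x,\theta)=x$ and $\alpha(x,\cdot)=\delta_x\times d\theta$. It gives a
solution $(X,\Theta)$ for $\hat A$ in which $X$ has the law of $\tilde X$.

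For a character $\chi$ of $\T^\infty$, we have $\hat A\chi=c_\chi\chi$ with
$c_\chi=\sum_k\lambda_k\int(\chi(ve_k)-1)dv$, so $e^{-c_\chi t}\chi(\Theta(t))$ is a
martingale. It follows that the processes $\Theta_k-\Theta_k(0)$ are independent
compound Poisson processes, with rates $\lambda_k$ and uniform jumps, and that the
increments of $\Theta$ are independent of the past of $(X,\Theta)$. Let $N_k$ be
the jump measure of the c\`adl\`ag version of $\Theta_k$, and let $\tilde N_k$ be
the compensated measure.

Take $\chi(\theta)=e^{2\pi ij\theta_k}$, and put $\xi_j(v)=e^{2\pi ijv}-1$. Then
$dM_\chi=\chi(\Theta(s-))\int\xi_j(v)\tilde N_k(ds,dv)$, while \eqref{bracket} gives
\[
d\langle M_f,M_\chi\rangle_s
=\chi(\Theta(s))\,\lambda_k\int_\T\Delta_kf(X(s),v)\xi_j(v)dv\,ds .
\]
Since $|\chi|=1$, we obtain
\[
E\Big[M_f(t)\int_{[0,t]\times\T}G\,d\tilde N_k\Big]
=\lambda_kE\int_0^t\!\!\int_\T\Delta_kf(X(s),v)G(s,v)dv\,ds
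\]
whenever $G(s,v)=g(s)\xi_j(v)$ with $g$ bounded and predictable. The $\xi_j$,
$j\in\mathbb Z$, span the trigonometric polynomials vanishing at $0$, and these are
dense in $L^2(\T)$. By the It\^o isometry, the identity holds for every bounded
predictable $G$, and in particular for $G=\Delta_kf(X(s-),v)$. Put
\[
I_m(t)=\sum_{k\le m}\int_{[0,t]\times\T}\Delta_kf(X(s-),v)\,d\tilde N_k,\qquad
V_k=\lambda_kE\int_0^t\!\!\int_\T\Delta_kf(X(s),v)^2dv\,ds .
\]
Then $E[M_f(t)I_m(t)]=E[I_m(t)^2]=\sum_{k\le m}V_k$, and \eqref{bracket} gives
$E[M_f(t)^2]=\sum_kV_k<\infty$. Consequently
\[
E\big[(M_f(t)-I_m(t))^2\big]=\sum_{k>m}V_k\to0 .
\]
The error in \eqref{eq} at stage $m$ is
$M_f(t)-I_m(t)+\int_0^t(Af-A_mf)(X(s))ds$. Doob's inequality and dominated
convergence complete the proof.
\end{proof}

\begin{remark}
This contains \cite[Theorem A.6]{EK19}, whose hypotheses give $A^*f\le c_f\psi$. To
recover the notation used there, let $N_k(t)$ count the points of $N_k$ up to time
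$t$, and let $U_k(s)$ be the mark of its first point after time $s$.
\end{remark}

\section{Spatial $\Lambda$-Fleming-Viot process}\label{slfv}

\subsection{The generators}

Let $\K$ be a complete separable metric space of types. Write $D_{y,w}$ for the
closed ball in $\R^d$ with center $y$ and radius $w$, $|D_{y,w}|$ for its volume,
and $\upsilon_{y,w}$ for the uniform law on it. An event $z=(y,\zeta,w)$ consists of
a ball and an impact $\zeta\in[0,1]$. Events have intensity
$\mu(dz)=dy\,\nu(d\zeta,dw)$. As in \cite{EK19}, $\mu$ is finite on each of the sets
\[
\Gamma_m=D_{0,m}\times[0,1]\times[2^{-m},2^m],\quad m\ge1,\qquad\Gamma_0=\emptyset .
\]
We assume that
\begin{equation}\label{nu}
\int_{\{w>1\}}\zeta w^d\,d\nu
+\int_{\{w\le1\}}(\zeta w^{d+2}+\zeta^2w^{2d})\,d\nu<\infty .
\end{equation}
The assumption on large events in \cite{EK19} is the same. On small events it is
integrability of $\zeta w^2$ if $d=1$, and of $\zeta w^{d+2}$ if $d\ge2$. In either
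case \eqref{nu} follows.

The measure-valued model has states $\Xi$ that are measures on $\R^d\times\K$,
finite over bounded regions of space. At the event $z$, with $D=D_{y,w}$, a type
$\kappa$ is drawn from $\Xi(D\times\cdot)/\Xi(D\times\K)$, and $\Xi$ becomes
\begin{equation}\label{jump}
(1-\zeta\one_D)\Xi+\zeta\,\Xi(D\times\K)\,\upsilon_{y,w}\times\delta_\kappa .
\end{equation}
Nothing happens if $\Xi(D\times\K)=0$. Call this transition function $Q_z$.

The model with levels has states $\eta$ that are counting measures of particles
$p=(x,\kappa,u)\in\R^d\times\K\times[0,\infty)$. The levels $u$ are distinct, and a
bounded region contains finitely many particles below any given level. At the event
$z$, each particle in $D_{y,w}$ is \emph{selected} with probability $\zeta$,
independently of the others. Selected particles keep their levels, move to
independent uniform positions in $D_{y,w}$, and take the type of the lowest
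selected particle. Call this transition function $P_z$.

Let $\D$ be the span of the functions $f(\eta)=\prod_{p\in\eta}g(p)$, where
$0\le g\le1$ is continuous, is $C^2$ in $x$ with bounded second derivatives, and
\begin{equation}\label{support}
g=1\ \text{ outside }\ D_{0,l}\times\K\times[0,l)\ \text{ for some integer }l.
\end{equation}
This is an algebra containing the constants. Taking $-\log g$ from a countable
measure-determining class shows that countably many of its members separate
configurations.

Let $\alpha(\Xi,\cdot)$ be the law of the Poisson random measure with mean
$\Xi\times du$. For a product $f$ we have
$\alpha f(\Xi)=e^{-\langle h,\Xi\rangle}$, where $h=\int_0^\infty(1-g)du$. The two
generators are
\[
Af=\lim_{m\to\infty}\int_{\Gamma_m}(P_zf-f)\,\mu(dz),\qquad
C\alpha f=\lim_{m\to\infty}\int_{\Gamma_m}(Q_z\alpha f-\alpha f)\,\mu(dz).
\]
In \cite{EK19} they are called $A^\infty_{dr,2}$ and $\alpha A^\infty_{dr,2}$.

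The first has the form considered in \S\ref{equations}, with
$\lambda_k=\mu(\Gamma_k\setminus\Gamma_{k-1})$. A mark encodes an event $z$, drawn
from $\mu$ normalized on $\Gamma_k\setminus\Gamma_{k-1}$. It also encodes
independent uniform pairs $(r_p,v_p)\in[0,1]\times D_{0,1}$, assigned to the
particles by a fixed measurable enumeration. The map $H_k$ carries out the event,
selecting the particles in $D_{y,w}$ with $r_p\le\zeta$ and moving them to $y+wv_p$.

\subsection{A bound on the generator}

Fix a product $f$ satisfying \eqref{support}. Let $n$ be the number of particles of
$\eta$ in $D_{y,w}$ with level below $l$, and let $n'$ be the number of these that
lie in $D_{0,l}$. Define $\varphi_l(\eta)=\int\beta_l(z,\eta)\mu(dz)$, where
\[
\beta_l(z,\eta)=
\begin{cases}
\zeta n'+\zeta n\,|D_{y,w}\cap D_{0,l}|/|D_{y,w}|,& w>1,\\[3pt]
\one_{\{D_{y,w}\cap D_{0,l}\ne\emptyset\}}\big(\zeta w^2n+\zeta^2n(n-1)\big),& w\le1.
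\end{cases}
\]
An event can change $f$ only if a selected particle with level below $l$ starts or
lands in $D_{0,l}$. So $|P_zf-f|\le\beta_l$ when $w>1$.

Now let $w\le1$. Let $J$ be the set of selected particles with level below $l$, and
let $d_p$ be the change in $f$ caused by moving $p$ alone, without altering its
type. The true change in $f$ equals $\sum_{p\in J}d_p$ if $|J|\le1$. Otherwise the
two differ by at most $1+|J|\le2|J|(|J|-1)$. Their means therefore differ by at most
$2\zeta^2n(n-1)$. By Taylor's formula, the mean of $\sum_{p\in J}d_p$ is within
$c_f\zeta w^2n$ of
\[
a_z(\eta)=\zeta\sum_{p=(x,\kappa,u)\in\eta}
\one_{\{|y-x|\le w\}}\,f(\eta-\delta_p)\,(y-x)\cdot\nabla_xg(p).
\]
Both $P_zf-f$ and $a_z$ vanish if $D_{y,w}$ misses $D_{0,l}$. Enlarging $c_f$, we
have for all $z$
\[
|P_zf-f-\one_{\{w\le1\}}a_z|\le c_f\beta_l .
\]
Only finitely many particles contribute to $a_z$, all of them in $D_{0,l}$, and each
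term is odd in $y-x$. Hence $\one_{\{w\le1\}}a_z$ integrates to zero over $\Gamma_m$
once $m>l$. It follows that the limit defining $Af$ exists wherever
$\varphi_l<\infty$, and that, for a larger $c_f$,
\begin{equation}\label{dom}
A^*f\le c_f(1+\varphi_l).
\end{equation}
We freeze the configurations at which some $\varphi_l$ is infinite, by setting
$H_k(\eta,\cdot)=\eta$ there. Then $A$ is defined everywhere and satisfies
Condition~\ref{cond}. The processes below spend zero time in such configurations, so
the convention affects neither their martingale problem nor \eqref{eq}.

Suppose that $\eta$ is random, and that the counts
$N=\eta(D_{y,w}\times\K\times[0,r])$ satisfy, for all $y$ and $r$,
\begin{equation}\label{moments}
E[N]\le cr|D_{y,w}|\quad(w>0),\qquad
E[N(N-1)]\le cr^2|D_{y,w}|^2\quad(w\le1).
\end{equation}
Integrating over $y$ and using \eqref{nu}, we find
\begin{equation}\label{finite}
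\begin{split}
E\varphi_l(\eta)\le{}&2cl|D_{0,l}|\int_{\{w>1\}}\zeta|D_{0,w}|\,d\nu\\
&+c|D_{0,l+1}|\int_{\{w\le1\}}\big(l\zeta w^2|D_{0,w}|+l^2\zeta^2|D_{0,w}|^2\big)d\nu
<\infty .
\end{split}
\end{equation}

\subsection{Averaging over the levels}

Apply the event $z$ to a configuration with law $\alpha(\Xi,\cdot)$, and write
$D=D_{y,w}$. The unselected and selected particles form independent Poisson random
measures, with means $(1-\zeta\one_D)\Xi\times du$ and $\zeta\one_D\Xi\times du$.
The selected levels form a Poisson process of rate $\zeta\Xi(D\times\K)$. If this
rate is positive, the type $\kappa$ of the lowest selected particle is independent
of these levels and has law $\Xi(D\times\cdot)/\Xi(D\times\K)$. Given $\kappa$, the
new configuration is therefore Poisson, and its mean is the product of \eqref{jump}
with $du$. Thus
\[
\alpha P_zf=Q_z\alpha f,
\]
which is also clear when the rate is zero. Integrate over $\Gamma_m$ and let
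$m\to\infty$. By \eqref{dom} and dominated convergence,
\begin{equation}\label{average}
\alpha Af(\Xi)=C\alpha f(\Xi)\quad\text{whenever }\alpha\varphi_l(\Xi)<\infty
\text{ for all }l.
\end{equation}
Finally, let $\gamma(\eta)$ be the limit of $r^{-1}\eta(\cdot\times[0,r])$ as
$r\to\infty$ through the integers, tested against bounded continuous functions with
bounded spatial support. Put $\gamma(\eta)=0$ if there is no limit. The law of large
numbers gives $\alpha(\Xi,\gamma^{-1}(\Xi))=1$. We can now state and prove the
representation theorem.

\begin{theorem}[Etheridge and Kurtz]\label{main}
Assume \eqref{nu}.
\begin{itemize}
\item[a)] Let $\eta$ solve the martingale problem for $A$, and let $\eta(t)$ satisfy
\eqref{moments} with $c$ bounded on bounded time intervals. Then a process with the
law of $\eta$ satisfies the stochastic equation \eqref{eq}, for the $\lambda_k$ and
$H_k$ above and all $f\in\D$.
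\item[b)] Let $\Xi$ solve the martingale problem for $C$, with
\begin{equation}\label{integrable}
E\int_0^t\alpha\varphi_l(\Xi(s))ds<\infty\quad\text{for all $l$ and $t$.}
\end{equation}
Then there is a solution $\eta$ of the martingale problem for $A$ such that
$\gamma\circ\eta$ has the law of $\Xi$. Given
$\hat{\mathcal F}^{\gamma\circ\eta}_t$ and $\gamma(\eta(t))$, the configuration
$\eta(t)$ is Poisson with mean $\gamma(\eta(t))\times du$.
\item[c)] The conclusion of (b) holds for every solution $\Xi$ whose spatial marginal
$\Xi(t,\cdot\times\K)$ is Lebesgue measure.
\end{itemize}
\end{theorem}

\begin{proof}
In (a), \eqref{dom} and \eqref{finite} verify the hypothesis of Theorem~\ref{sde}.
In (b), \eqref{dom} and \eqref{average} verify those of Theorem~\ref{map}. In (c), a
configuration with law $\alpha(\Xi(t),\cdot)$ satisfies \eqref{moments} with $c=1$,
so \eqref{finite} gives \eqref{integrable}.
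\end{proof}

\begin{remark}\label{compare}
In \cite[Theorem 4.1]{EK19}, \eqref{integrable} is assumed with a function
$\psi=1+\sum_l\delta_l\psi_l$, $\delta_l>0$, in place of $\varphi_l$. Term by term,
$\varphi_l\le\psi_l$, so that hypothesis implies ours.

The closing sentence of that theorem is (c), combined with an earlier remark of
\cite{EK19} that a marginal which is Lebesgue at time $0$ remains so. No state space
for $\Xi$ is specified there. Each jump \eqref{jump} preserves the set of measures
with Lebesgue marginal, and this set is the usual state space of the model
\cite[Section 2.2]{VW15}. On it, (c) is the whole assertion. On a larger state space
the remark becomes a uniqueness statement for the marginal. Lemma~\ref{leb} proves it
for solutions whose local masses have bounded second moments. For solutions of
unrestricted growth at infinity it would be a stochastic analogue of Widder's theorem
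(compare \cite{GQSV}), which is proved neither in \cite{EK19} nor here.
\end{remark}

\appendix
\section{Appendix: conservation of the spatial marginal}

Nothing above depends on this appendix. Let $\ell$ denote Lebesgue measure on $\R^d$.

\begin{lemma}\label{leb}
Assume \eqref{nu}. Let $\Xi$ solve the martingale problem for $C$, and put
$\rho_t=\Xi(t,\cdot\times\K)$. Suppose that $\rho_0=\ell$ and that
$\sup_{s\le t}\sup_yE[\rho_s(D_{y,1})^2]<\infty$ for each $t$. Then $\rho_t=\ell$
almost surely, for each $t$.
\end{lemma}

\begin{proof}
The event $z$ changes $\langle h,\rho\rangle$ by $\langle\Delta_zh,\rho\rangle$, where
$\Delta_zh=\zeta\one_{D_{y,w}}(\upsilon_{y,w}h-h)$. By \eqref{nu},
$Lh=\lim_m\int_{\Gamma_m}\Delta_zh\,\mu(dz)$ is the generator of a symmetric L\'evy
process. Let $T_r$ be its semigroup. It contracts the translation invariant norm
\[
\|h\|_*=\int_{\R^d}\|\one_{D_{a,1}}h\|_2\,da,
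\]
which dominates multiples of $\|h\|_1$ and $\|h\|_2$. Let $W$ be the closure of
$C_c^\infty$ under the norm $\sum_{|i|\le2}\|\partial^ih\|_*$. By Taylor's formula,
$\|Lh\|_*\le c\|h\|_W$. We also have
\begin{equation}\label{energy}
\int\|\Delta_zh\|_2^2\,\mu(dz)\le-\int hLh\,dx,\qquad
\int_{\{w>1\}}\|\Delta_zh\|_*^j\,\mu(dz)\le c\|h\|_*^j\quad(j=1,2).
\end{equation}
The first bound holds because $\|\Delta_zh\|_2^2=-\zeta\int h\Delta_zh\,dx$. The
second holds because, for $w>1$,
$\|\Delta_zh\|_*\le c\zeta\|\one_{D_{y,w}}h\|_*$ and
$\int\|\one_{D_{y,w}}h\|_*dy\le cw^d\|h\|_*$.

Translate the process by an independent vector, uniform on $D_{0,1}$. This changes
neither the hypotheses nor the conclusion. By the Cauchy-Schwarz inequality, we now
have $E[\langle|h|,\rho_s\rangle^2]\le c_t\|h\|_2^2$ for $s\le t$ and $h$ supported in
any ball of radius one. Put
\[
R_s(h,h')=E[\langle h,\rho_s-\ell\rangle\langle h',\rho_s-\ell\rangle],
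\]
and let $q_t<\infty$ be the supremum of $R_s(h,h)$ over $s\le t$ and such $h$ with
$\|h\|_2\le1$. Any $h$ equals $|D_{0,1}|^{-1}\int\one_{D_{a,1}}h\,da$, so Minkowski's
inequality gives
\begin{equation}\label{local}
E[\langle|h|,\rho_s\rangle^2]\le c_t\|h\|_*^2,\qquad R_s(h,h)\le c\,q_s\|h\|_*^2 .
\end{equation}

For $0\le h\in C_c^\infty$, apply the martingale problem to
$\Phi_\epsilon(\langle h,\rho\rangle)$, where
$\Phi_\epsilon(a)=(\epsilon^{-1}(1-e^{-\epsilon a})-\langle h,\ell\rangle)^2$. This
is a linear combination of functions $\alpha f$, and $\Phi_\epsilon''$ is bounded on
$[0,\infty)$ uniformly in $\epsilon\le1$. Expand each jump to second order and let
$\epsilon\to0$. The bounds \eqref{energy} and \eqref{local}, with the $L^2$ bound on
unit balls, justify dominated convergence. Since $\Delta_zh$ and $Lh$ have Lebesgue
integral zero, we obtain
\[
R_t(h,h)=\int_0^t\Big(2R_s(h,Lh)+\int R_s(\Delta_zh,\Delta_zh)\,\mu(dz)\Big)ds .
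\]
By polarization and continuity, this holds for all $h\in W$.

For $h\in C_c^\infty$, the map $r\mapsto T_rh$ is continuously differentiable in $W$.
We may therefore use the time-dependent test function $T_{t-s}h$, which removes the
first term. Splitting the other term at $w=1$ gives
\begin{align*}
R_t(h,h)&=\int_0^t\!\!\int R_s(\Delta_zT_{t-s}h,\Delta_zT_{t-s}h)\,\mu(dz)\,ds\\
&\le-\frac{q_t}2\int_0^t\frac d{dr}\|T_rh\|_2^2\,dr+c\|h\|_*^2\int_0^tq_s\,ds
\ \le\ \frac{q_t}2\|h\|_2^2+c\|h\|_*^2\int_0^tq_s\,ds .
\end{align*}
For $h$ supported in a unit ball, $\|h\|_*\le c\|h\|_2$, and smooth such $h$ are dense
in $L^2$ of the ball. Hence $q_t\le q_t/2+c\int_0^tq_sds$, and Gronwall's inequality
gives $q_t=0$.
\end{proof}

\end{document}
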